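\documentclass[]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\title{Connected Components of the Hilbert Scheme of Curves in a Homogeneous Space $G/P$ of Picard Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all $d$ and $g$, the connected components of the Hilbert scheme of curves of degree $d$ and arithmetic genus $g$ in any complex rational homogeneous space of Picard number one. Each component is attached to a Schubert surface, and two of them merge exactly when $g$ drops to a Castelnuovo bound. For a Grassmannian other than a projective space, the Hilbert scheme is connected if $g\leq (d-2)^{2}/4$ and has two connected components if $(d-2)^{2}/4<g\leq\binom{d-1}{2}$. We also find Hilbert schemes of curves in orthogonal Grassmannians which are connected but have infinite fundamental group.
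\end{abstract}

\tableofcontents

\section{Introduction}
Every nonempty Hilbert scheme of projective space is connected, by a theorem of Hartshorne \cite{Ha}, and Horrocks \cite{Ho} showed that its algebraic fundamental group is trivial in characteristic zero. One would like to know what remains of this when projective space is replaced by a Grassmannian or another rational homogeneous space $G/P$. For Hilbert schemes of points, connectedness holds by \cite{F}. For curves there is an answer on the side of stable maps: Kim and Pandharipande \cite{KP} proved that the Kontsevich spaces of $G/P$ are connected in every genus and every curve class. \\

The Hilbert scheme of curves behaves differently. Seong \cite{S} showed that plane curves of degree $d\geq 3$ in the Grassmannian $G(k,N)$, $1<k<N-1$, form two connected components, although they have the same homology class. He also treated hypersurfaces in linear subspaces of higher dimension, and Jeon obtained results of the same kind for orthogonal Grassmannians and the Cayley plane, see \cite{J1} and \cite{J2}. All of these papers concern the Hilbert polynomial of a hypersurface in a linear space, for which the subschemes can be listed. For curves this is the single genus $g=\binom{d-1}{2}$. Hilbert schemes of such ambient spaces are otherwise poorly understood, as is pointed out in \cite[Section 1.4]{Ra}. To our knowledge the number of connected components for arbitrary $d$ and $g$ was not known even for $G(2,4)$. \\

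Here we solve this problem for curves of every degree and genus in every $G/P$ of Picard number one. The answer is stated in terms of the Schubert varieties of dimension one and two, which we now recall. \\

Let $G$ be a simple, simply connected group, $B=TU$ a Borel subgroup with maximal torus $T$ and unipotent radical $U$, and $W$ the Weyl group. Fix a simple root $\alpha$ with fundamental weight $\omega$. Let $X=G/P\subset\mathbb P(V(\omega))$ be the orbit of the highest weight line, and assume $\dim X\geq 2$. The $T$-fixed points of $X$ are the points $x_{\nu}=[v_{\nu}]$, where $v_{\nu}$ is a vector of weight $\nu\in W\omega$. The Schubert varieties are the closures of the orbits $Ux_{\nu}$. The only one of dimension one is the line $L$ joining $x_{\omega}$ and $x_{\omega-\alpha}$. There is one Schubert surface $S_{\beta}$ for each \emph{neighbor} $\beta$ of $\alpha$, that is, each simple root adjacent to $\alpha$ in the Dynkin diagram. It is the cone with vertex $x_{\omega}$ over the orbit of $x_{\omega-\alpha}$ under the subgroup $SL_{2}$ attached to $\beta$. This orbit is a rational normal curve of degree
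$$e_{\beta}=-\langle\alpha,\beta^{\vee}\rangle\in\{1,2,3\}.$$
Every Schubert variety of dimension at least two contains some $S_{\beta}$. \\

By a \emph{curve} we mean any closed subscheme of dimension one. Let $\cH=\cH_{d,g}(X)$ be the Hilbert scheme of curves in $X$ with Hilbert polynomial $n\mapsto dn+1-g$, where $d\geq 1$. Put
$$\pi_{e}(d)=\sum_{j=1}^{d-1}\Big(\Big\lceil\frac{j}{e}\Big\rceil-1\Big)=\sum_{i\geq 1}\max(d-1-ei,\,0).$$
This is Castelnuovo's bound for nondegenerate integral curves in $\mathbb P^{e+1}$, see \cite{Hr}. We will need only
$$\pi_{1}(d)=\binom{d-1}{2},\qquad \pi_{2}(d)=\Big\lfloor\frac{(d-2)^{2}}{4}\Big\rfloor,\qquad \pi_{3}(d)=\Big\lfloor\frac{(d-2)(d-3)}{6}\Big\rfloor.$$
Let $L_{\beta,m}$ be the Weil divisor $mL$ on $S_{\beta}$, regarded as a subscheme. It has genus $\pi_{e_{\beta}}(m)$ by Lemma \ref{surface} below. If $g\leq\pi_{e_{\beta}}(d)$, we write $\cH_{\beta}$ for the connected component of $\cH$ which contains the unions of $L_{\beta,d}$ with $\pi_{e_{\beta}}(d)-g$ distinct points off $L$.

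\begin{theorem}
\label{main}
\ \\
(i). Every connected component of $\cH_{d,g}(X)$ is equal to $\cH_{\beta}$ for a neighbor $\beta$ with $g\leq\pi_{e_{\beta}}(d)$. In particular, $\cH_{d,g}(X)$ is nonempty if and only if such a neighbor exists; \\
(ii). If $\beta\neq\gamma$ and $g\leq\pi_{e_{\beta}+e_{\gamma}}(d)$, then $\cH_{\beta}=\cH_{\gamma}$; \\
(iii). If $\beta\neq\gamma$, both $\cH_{\beta}$ and $\cH_{\gamma}$ are defined, and $g>\pi_{e_{\beta}+e_{\gamma}}(d)$, then $\cH_{\beta}\neq\cH_{\gamma}$.
\end{theorem}

Reading the numbers $e_{\beta}$ off the Dynkin diagram gives the following table for the number of connected components. We abbreviate $\pi_{e}(d)$ to $\pi_{e}$ and number the nodes as in Bourbaki. For $g>\pi_{1}$ the Hilbert scheme is empty.

\begin{center}
\small
\begin{tabular}{|l|c|c|c|c|}
\hline
$X$ & $(e_{\beta})$ & $g\leq\pi_{3}$ & $\pi_{3}<g\leq\pi_{2}$ & $\pi_{2}<g\leq\pi_{1}$ \\
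\hline
$G_{2}/P_{2}$ & $(3)$ & 1 & 0 & 0 \\
$LG(r,2r)$, $r\geq 2$ & $(2)$ & 1 & 1 & 0 \\
other end nodes & $(1)$ & 1 & 1 & 1 \\
$OG(r-1,2r+1)$, $r\geq 3$; $F_{4}/P_{2}$ & $(1,2)$ & 1 & 2 & 1 \\
other bivalent nodes & $(1,1)$ & 1 & 1 & 2 \\
$OG(r-2,2r)$, $r\geq 4$; $E_{r}/P_{4}$ & $(1,1,1)$ & 1 & 1 & 3 \\
\hline
\end{tabular}
\end{center}

The Grassmannians $G(k,N)$ with $1<k<N-1$ belong to the fifth row. \\

As in the work of Reeves \cite{Re} and Peeva--Stillman \cite{PS} on projective space, we pass to $B$-fixed points and connect these by elementary exchanges. A $B$-fixed curve is a multiple structure on $L$, and we modify it by one line bundle at a time, as is customary for multiple lines in $\mathbb P^{3}$, see \cite{N}. The difficulty is that on $G/P$ the fixed curves are not given by monomial ideals, so the usual combinatorics is not available. Our substitute is Theorem \ref{BL}: if a $U$-fixed curve $Z$ has $H^{1}(\cO_{Z}(n-1))\neq 0$, then the forms of degree $n$ through $Z$ all vanish on one Schubert surface. This plays the role that the regularity theorem of Bayer and Stillman \cite{BS} plays for Borel-fixed ideals. Its proof rests on the weight estimate behind Jantzen's translation principle \cite{Ja}. \\

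Section 2 proves this statement on base loci, and Section 3 deduces Theorem \ref{main} from it. In Section 4 we show that the Hilbert schemes in the last row of the table have infinite fundamental group when $\pi_{3}<g\leq\pi_{2}$. The ground field is $\mathbb C$. We call a curve \emph{CM} if it has no embedded or isolated points. The \emph{CM part} of a curve is its largest CM subcurve, which has the same degree and at least the same genus.

\section{Base Loci of Forms Vanishing on a Multiple Line}
We begin with a grading adapted to $L$. Let $R=\bigoplus R_{n}$ be the homogeneous coordinate ring of $X$, so that $R_{n}=H^{0}(\cO_{X}(n))=V(n\omega)^{*}$. A subscheme $Z$ has ideal sheaf $\cI_{Z}$ and saturated ideal $I(Z)\subset R$. Let $p_{\nu}\in R_{1}$ be the form of weight $-\nu$ with $p_{\nu}(v_{\nu})=1$, and put $p_{0}=p_{\omega}$ and $p_{1}=p_{\omega-\alpha}$. We write $\mathfrak g$ and $\mathfrak n$ for the Lie algebras of $G$ and $U$, and $E_{\delta}$ for a root vector. \\

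A weight vector in $R_{n}$ has weight $-n\omega+\delta$, where $\delta$ is a sum of simple roots. Its \emph{depth} is $\delta$ with the multiple of $\alpha$ deleted. Depths are partially ordered by comparing coefficients, and $|\mu|$ is the sum of the coefficients of $\mu$. Depth is a grading on $R$, and the ideals $R_{\geq\mu}$ spanned by the forms of depth $\geq\mu$ are $B$-stable. The part of depth zero is $\mathbb C[p_{0},p_{1}]$, and the forms of positive depth span $I(L)$. \\

Let $X_{i}=\{p_{i}\neq 0\}$ and $X^{\circ}=X_{0}\cup X_{1}$. The map $\tau=[p_{0}:p_{1}]:X^{\circ}\rightarrow L$ is an affine retraction, and depth gives a decomposition into vector bundles on $L$,
$$\tau_{*}\cO_{X^{\circ}}=\bigoplus_{\mu\geq 0}\cA_{\mu},\qquad \cA_{0}=\cO_{L}.$$
Hyperplane sections of $X$ are integral, because $\cO_{X}(1)$ generates the Picard group. So $X\setminus X^{\circ}$ has codimension two, and
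\begin{equation}
\label{sections}
R_{n}=\bigoplus_{\mu}H^{0}(L,\cA_{\mu}(n)).
\end{equation}
A $U$-fixed curve is supported on $L$. We regard its structure sheaf and its ideal as sheaves on $L$ by means of $\tau_{*}$. It is CM exactly when its structure sheaf is then locally free. If the curve $C$ is $B$-fixed, these sheaves are graded by depth, with pieces $\cI_{C,\mu}\subset\cA_{\mu}$ and $\cO_{C,\mu}=\cA_{\mu}/\cI_{C,\mu}$. Let $m_{\beta}(C)\geq 1$ be the largest $m$ with $L_{\beta,m}\subset C$.

\begin{lemma}
\label{surface}
Let $\beta$ be a neighbor of $\alpha$ and $e=e_{\beta}$. \\
(i). We have $\tau_{*}\cO_{S_{\beta}\cap X^{\circ}}=\bigoplus_{j\geq 0}\cB_{j}$, where $\cB_{j}\cong\cO_{L}(-\lceil j/e\rceil)$ has depth $j\beta$, and the surjection $\cA_{j\beta}\rightarrow\cB_{j}$ splits. The curve $L_{\beta,m}$ has structure sheaf $\bigoplus_{j<m}\cB_{j}$ and genus $\pi_{e}(m)$; \\
(ii). Let $C$ be a $B$-fixed CM curve and $m=m_{\beta}(C)$. Write the image of $\cI_{C,m\beta}\rightarrow\cB_{m}$ as $\cO_{L}(-q)$. Then some form in $I(C)_{q}$ does not vanish on $S_{\beta}$.
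\end{lemma}

\begin{proof}
The chart $S_{\beta}\cap X_{1}$ is the affine plane of points $[t\,v_{\omega}+\exp(\xi E_{-\beta})v_{\omega-\alpha}]$. The coordinates $t$ and $\xi$ have weights $-\alpha$ and $\beta$, and $L$ is given by $\xi=0$. The cone $S_{\beta}$ is projectively normal, and its forms of degree $n$ have the basis
\begin{equation}
\label{basis}
p_{1}^{n}\,t^{n-i}\xi^{j},\qquad 0\leq i\leq n,\quad 0\leq j\leq ei.
\end{equation}
Only one point of the normal surface $S_{\beta}$ lies outside $X^{\circ}$. Hence the line bundle $\cB_{j}(n)$ has a nonzero section exactly when $j\leq en$, which gives its degree. The generator of $\cB_{j}(\lceil j/e\rceil)$ lifts to a form of depth $j\beta$ on $X$, and this is the splitting. The rest of (i) follows. \\

For (ii), the chart $X_{1}$ is $T$-equivariantly an affine space with origin $x_{\omega-\alpha}$. Its cotangent weights are the roots $\delta$ with $\langle\omega-\alpha,\delta^{\vee}\rangle>0$. These are the images under $s_{\alpha}$ of the positive roots involving $\alpha$. One of them is $-\alpha$, and the others are positive roots different from $\alpha$, among them $\beta$. For such a root the function
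$$z_{\delta}=(E_{\delta}p_{1})/p_{1}$$
has weight $\delta$. Its differential at the origin is nonzero, since $E_{\delta}E_{-\delta}v_{\omega-\alpha}$ is a nonzero multiple of $v_{\omega-\alpha}$. The weights lie in an open half space, so by the graded Nakayama lemma
\begin{equation}
\label{chart}
\mathbb C[X_{1}]=\mathbb C[t][\,z_{\delta}:\delta>0,\ \langle\omega-\alpha,\delta^{\vee}\rangle>0\,],\qquad t=p_{0}/p_{1}.
\end{equation}
Thus the fiber of $\cA_{m\beta}$ at $t=0$ has weights $m\beta+a\alpha$ with $a\geq 0$, and $a=0$ occurs only for the monomial $z_{\beta}^{m}$. \\

Since $C$ is CM, $\cI_{C,m\beta}$ is a $T$-stable subbundle of $\cA_{m\beta}$. Like every torus equivariant bundle on $\mathbb P^{1}$, it is a direct sum of equivariant line bundles \cite{K}. Over $L\cap X_{1}$ each summand is generated by a vector of some weight $m\beta+a\alpha$ with $a\geq 0$, and at most one summand has $a=0$. The sections $t^{i}\xi^{m}$ of $\cB_{m}$ have weights $m\beta-i\alpha$ with $i\geq 0$. So the summands with $a>0$ map to zero, and the remaining one maps isomorphically onto the image $\cO_{L}(-q)$. By (\ref{sections}), its generator is the required form.
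\end{proof}

\begin{theorem}
\label{BL}
Let $Z\subset X$ be a $U$-fixed curve and $n\geq 1$. Assume that $H^{1}(\cO_{Z}(n-1))\neq 0$. \\
(i). The base locus of $I(Z)_{n}$ contains a Schubert surface $S_{\beta}$; \\
(ii). If $Z$ is $B$-fixed, then $\beta$ can be chosen so that moreover $\cO_{Z,\mu}\neq 0$ for some $\mu>ne_{\beta}\beta$.
\end{theorem}

\begin{proof}
For $k\in\mathbb Z$ consider the \v{C}ech cohomology group
$$N_{k}=H^{1}(X^{\circ},\cO(k))=\big(R_{p_{0}p_{1}}/(R_{p_{0}}+R_{p_{1}})\big)_{k}=\bigoplus_{\mu}H^{1}(L,\cA_{\mu}(k)).$$
The Lie algebra $\mathfrak g$ acts by derivations on the localizations of $R$, hence on $N_{k}$. Let $M_{k}$ be the direct sum of the duals of the weight spaces of $N_{k}$. Multiplication gives $\mathfrak g$-equivariant maps $R_{n}\otimes M_{k}\rightarrow M_{k-n}$, defined by $(fw)(c)=w(fc)$. The forms $p_{0}$ and $p_{1}$ act surjectively on $\bigoplus N_{k}$, so they act injectively on $\bigoplus M_{k}$. For $k\geq -1$ the part of $M_{k}$ of depth zero vanishes, since $H^{1}(\cO_{L}(k))=0$. \\

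Let $\rho$ be the sum of the fundamental weights. We need two standard facts. \\

(a). \emph{If a nonzero $\mathfrak n$-invariant vector of $M_{k}$ has weight $\eta$, then $\eta+\rho\in W(k\omega+\rho)$.} Indeed, an element of the center of the enveloping algebra acts on the sheaf $\cO_{X}(k)$ as a $G$-invariant differential operator. No positive symmetric power of $T_{x_{\omega}}X$ contains the weight zero, so this operator has order zero and is a scalar. Evaluation at $v_{\omega}$ is a highest weight vector of weight $k\omega$ in the dual of $H^{0}(X_{0},\cO(k))$. So the center acts on $M_{k}$ by the central character of highest weight $k\omega$, and (a) is Harish-Chandra's theorem \cite[1.10]{Hu}. \\

(b). \emph{Put $\lambda=(n-1)\omega+\rho$ and $\lambda'=\rho-\omega$. If $x,y\in W$ and $x\lambda-y\lambda'$ is a weight of $V(n\omega)$, then $y\lambda'=x\lambda'$, and this weight is $nx\omega$.} This is a case of Jantzen's lemma, see \cite{Ja} and \cite[7.5]{Hu}. To check it, note that the weights of $V(n\omega)$ have length at most $\|n\omega\|=\|\lambda-\lambda'\|$. This gives $(\lambda,\lambda'-x^{-1}y\lambda')\leq 0$. Since $\lambda'$ is dominant, $\lambda'-x^{-1}y\lambda'$ is a sum of simple roots. Since $\lambda$ is strictly dominant, this sum is zero. \\

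The restriction $N_{n-1}\rightarrow H^{1}(\cO_{Z}(n-1))$ is surjective and kills all but finitely many depths. Hence $\Omega=H^{1}(\cO_{Z}(n-1))^{*}$ is a finite dimensional subspace of $M_{n-1}$. It is annihilated by $I(Z)$, and it is $\mathfrak n$-stable because $I(Z)$ is. As $\mathfrak n$ raises weights, $\Omega$ contains an $\mathfrak n$-invariant vector $w\neq 0$. All weight components of $w$ are $\mathfrak n$-invariant, although they need not lie in $\Omega$. Pick a nonzero component $w_{\eta}$, and write $\eta+\rho=x\lambda$ by (a). Put $\nu=x\omega$. \\

The space $R_{n}w_{\eta}\subset M_{-1}$ is nonzero, finite dimensional, and stable under $T$ and $\mathfrak n$. So it contains a nonzero $\mathfrak n$-invariant weight vector $w'=fw_{\eta}$, where $f$ is a weight vector. By (a) and (b), $f$ has the extremal weight $-n\nu$, which has multiplicity one in $R_{n}$. After scaling,
$$w'=p_{\nu}^{n}w_{\eta}\neq 0,\qquad \mathfrak nw'=0,$$
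and $w'$ has weight $x\lambda'-\rho$. \\

We claim that $x_{\nu}\notin L$. Since $w_{\eta}$ and $w'$ are both invariant, we have $p_{\nu}^{n-1}(E_{\delta}p_{\nu})w_{\eta}=0$ for all $\delta>0$. If $\nu=\omega$, then $\delta=\alpha$ gives $p_{0}^{n-1}p_{1}w_{\eta}=0$, which contradicts injectivity. If $\nu=\omega-\alpha$, injectivity gives $(E_{\delta}p_{1})w_{\eta}=0$ for all $\delta>0$. By (\ref{chart}), the forms $E_{\delta}p_{1}$ generate the ideal of positive depth in $R_{p_{0}p_{1}}$. Then $w_{\eta}$ has depth zero, so it vanishes. This proves the claim. Consequently $\overline{Ux_{\nu}}$ contains a Schubert surface $S_{\beta}$. \\

For (i), it is now enough to show that every $f\in I(Z)_{n}$ vanishes at $x_{\nu}$, because the base locus is closed and $U$-stable. Take the component of weight $x\lambda'-\rho$ in the equation $fw=0$. The stabilizer of $\lambda'$ in $W$ is $\{1,s_{\alpha}\}$. So by (a) and (b), only the components of $w$ of weights $x\lambda-\rho$ and $xs_{\alpha}\lambda-\rho$ contribute. With $\nu'=xs_{\alpha}\omega$ we obtain
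$$f(v_{\nu})\,w'+f(v_{\nu'})\,w''=0,$$
where $w''$ does not depend on $f$. Hence there is a constant $c$ with $f(v_{\nu})=cf(v_{\nu'})$ for all $f\in I(Z)_{n}$. If $c=0$ we are done. Otherwise rename the two vectors $v_{+}$ and $v_{-}$, so that the weight of $v_{+}$ exceeds that of $v_{-}$ by a positive root $\delta=\pm x\alpha$. The relation takes the form $f(v_{-})=c'f(v_{+})$. The two vectors span the standard representation of the $SL_{2}$ attached to $\delta$. As $I(Z)_{n}$ is stable under the root subgroup of $\delta$, we get
$$f(v_{-}+sv_{+})=c'f(v_{+})\quad\mbox{for all } s\in\mathbb C.$$
The coefficient of $s^{n}$ shows that $f(v_{+})=0$, and then $f(v_{-})=0$ as well. \\

For (ii), $\Omega$ is $T$-stable, so we can take $w=w_{\eta}$. Let $\mu$ be its depth. Then $\cO_{Z,\mu}\neq 0$. Since $\overline{Ux_{\nu}}$ contains the point $x_{\omega-\alpha-e_{\beta}\beta}$ of $S_{\beta}$, the form $p_{\nu}$ has depth at least $e_{\beta}\beta$. The vector $w'\in M_{-1}$ is nonzero, so its depth $\mu-n\,\mbox{depth}(p_{\nu})$ is positive. Therefore $\mu>ne_{\beta}\beta$.
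\end{proof}

\section{Connected Components of $\cH_{d,g}(X)$}
We prove Theorem \ref{main} after three lemmas. The first two connect curves, and the third separates them. \\

In the first lemma $Y$ is either $X$ or a reduced union of Schubert surfaces. The second case will be used in Section 4.

\begin{lemma}
\label{connect}
\ \\
(i). Let $C\subset Y$ be a CM curve of degree $d$ and genus at least $g$. The points of $\cH_{d,g}(Y)$ with CM part $C$ form a nonempty connected closed subset. We denote by $[C]$ the connected component of $\cH_{d,g}(Y)$ containing it; \\
(ii). Let $C_{0},C_{1}$ be two such curves supported on $L$. Suppose that both contain a curve $C'$ for which $\cI_{C'}/\cI_{C_{0}}$ and $\cI_{C'}/\cI_{C_{1}}$ are line bundles on $L$. Then $[C_{0}]=[C_{1}]$.
\end{lemma}

\begin{proof}
All ideals are taken in $\cO_{Y}$. The subset in (i) is the image of the Quot scheme $Q_{\ell}$ of quotients of $\cI_{C}$ of length $\ell=g(C)-g$. We use the familiar induction for Hilbert schemes of points. The projectivization of the universal kernel on $Q_{\ell}\times Y$ has nonempty projective spaces as fibers, and it surjects onto $Q_{\ell+1}$. Since $Q_{0}$ is a point, every $Q_{\ell}$ is nonempty and connected. \\

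For (ii), define $a$ by $\chi(\cO_{C'})+a+1=1-g$. The two line bundles have degree at most $a$, so $\cI_{C_{i}}$ is the kernel of a nonzero map $\varphi_{i}:\cI_{C'}\rightarrow\cO_{L}(a)$. On $Y\times\mathbb A^{1}$ consider $\Phi=(1-s)\varphi_{0}+s\varphi_{1}$, and let $\mathcal Z$ be the subscheme with ideal $\ker\Phi$. Its structure sheaf is an extension of $\cO_{C'\times\mathbb A^{1}}$ by a nonzero subsheaf of $\cO_{L\times\mathbb A^{1}}(a)$. So $\mathcal Z$ is flat over $\mathbb A^{1}$. Looking at the general fiber, we see that all fibers have degree $d$ and genus at least $g$. The fiber over $s=i$ contains $C_{i}$, so its CM part is $C_{i}$. Adding fixed points off $L$ gives a family in $\cH_{d,g}(Y)$ which meets $[C_{0}]$ and $[C_{1}]$.
\end{proof}

For a curve $Z$, let $n(Z)$ be the least $n\geq 0$ with $H^{1}(\cO_{Z}(n))=0$. The vanishing then holds for all larger $n$. The number $n(Z)$ depends only on the CM part of $Z$. It is upper semicontinuous, hence bounded, on $\cH$.

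\begin{lemma}
\label{trade}
Let $C$ be a $B$-fixed CM curve of degree $d$, and let $n\geq n(C)$. Suppose that $m=m_{\beta}(C)<d$. Let $\mu$ be a maximal element among the depths occurring in $K=\cI_{L_{\beta,m}}/\cI_{C}$. Then there are $B$-fixed CM curves $C'\subset C$ and $C^{+}=C'\cup L_{\beta,m+1}$, of degrees $d-1$ and $d$, such that \\
(i). $\cI_{C'}/\cI_{C}\cong\cO_{L}(-k)$ lies in depth $\mu$, and $k\leq n+1$; \\
(ii). $\cI_{C'}/\cI_{C^{+}}\cong\cO_{L}(-q)$ is the image of $\cI_{C',m\beta}\rightarrow\cB_{m}$, and $q\geq\lceil m/e_{\beta}\rceil$; \\
(iii). $g(C^{+})=g(C)+q-k$.
\end{lemma}

\begin{proof}
By the splittings in Lemma \ref{surface} (i), $K_{\mu}$ is a direct summand of the vector bundle $\cO_{C}$ on $L$. So $K_{\mu}\cong\bigoplus\cO_{L}(-k_{i})$ with all $k_{i}\leq n+1$. By maximality of $\mu$, it is killed by $\cI_{L}$ and equals $K\cap R_{\geq\mu}\cO_{C}$. Thus it is a $B$-stable ideal of $\cO_{C}$. Let $k=\min k_{i}$. An eigenvector of $B$ in $H^{0}(K_{\mu}(k))$ generates a $B$-stable ideal $\cO_{L}(-k)$, which is a direct summand of $K_{\mu}$. This ideal defines a $B$-fixed CM curve $C'$ satisfying (i). \\

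Since $L_{\beta,m}\subset C'\subset C$, we have $m_{\beta}(C')=m$. So the image of $\cI_{C'}$ in the structure sheaf of $L_{\beta,m+1}$ is a nonzero subsheaf of $\cB_{m}$. This gives (ii). The curve $C^{+}$ is CM because it is a union of CM curves, and (iii) follows by comparing Euler characteristics.
\end{proof}

Let $\cH^{U}$ be the locus of $U$-fixed points of $\cH$. For each neighbor $\beta$ define the constructible set
$$D_{\beta}=\{Z\in\cH^{U}\ |\ I(Z)_{n(Z)}\subset I(S_{\beta})\}.$$
These sets cover $\cH^{U}$. This is Theorem \ref{BL} (i) when $n(Z)\geq 1$, and it is clear when $n(Z)=0$. The next lemma is a version of Castelnuovo's counting argument.

\begin{lemma}
\label{separate}
Let $\beta_{1},\ldots,\beta_{r}$ be distinct neighbors and $e=\sum e_{\beta_{i}}$. Put $D^{(1)}=D_{\beta_{1}}$ and $D^{(i)}=\overline{D^{(i-1)}}\cap D_{\beta_{i}}$. If $D^{(r)}\neq\emptyset$, then $g\leq\pi_{e}(d)$.
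\end{lemma}

\begin{proof}
For $n\geq 0$, let $F_{n,i}$ be the set of $Z\in\cH^{U}$ such that $n(Z)\geq n$ and
$$I(Z)_{n}\cap I(S_{\beta_{1}})_{n}\cap\cdots\cap I(S_{\beta_{i}})_{n}$$
has codimension at most $dn+1-g$ in $R_{n}$. Both conditions are closed, and $F_{n,i}$ is empty for large $n$. If $Z\in D_{\beta_{1}}$ and $n=n(Z)$, then $h^{0}(\cO_{Z}(n))=dn+1-g$, so $Z\in F_{n,1}$. If $Z\in D_{\beta_{i}}$, then $I(Z)_{n}\subset I(S_{\beta_{i}})$ for all $n\leq n(Z)$, as one sees by multiplying by a power of $p_{1}$. Hence $F_{n,i-1}\cap D_{\beta_{i}}\subset F_{n,i}$. By induction, $D^{(i)}$ lies in the closed set $\bigcup_{n}F_{n,i}$. \\

So some $F_{n,r}$ is nonempty, and the union of the $r$ surfaces imposes at most $dn+1-g$ conditions on $R_{n}$. Counting distinct weights in (\ref{basis}) shows that it imposes at least $\sum_{i=0}^{n}(1+ei)$ conditions. Therefore $g\leq\sum_{i=1}^{n}(d-1-ei)\leq\pi_{e}(d)$.
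\end{proof}

We also use the following theorem of Horrocks \cite{Ho}. \emph{If a unipotent group acts on a connected complex projective scheme, then the fixed locus is connected, and its inclusion induces an isomorphism of algebraic fundamental groups.}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), let $\mathcal G$ be a connected component of $\cH$. Consider the $B$-fixed CM curves $C$ of degree $d$ and genus at least $g$ with $[C]=\mathcal G$. They exist by Borel's fixed point theorem. Their genera are bounded, since $g(C)\leq h^{1}(\cO_{C})=h^{1}(\cO_{Z})$ for any $Z\in\cH$ with CM part $C$. Let $\Sigma$ be the set of those whose genus is maximal. Lemma \ref{connect} (ii) and Lemma \ref{trade} (iii) give:
\begin{quote}
$(*)$ If Lemma \ref{trade} is applied to $C\in\Sigma$ and $q\geq n+1$, then $q=k=n+1$ and $C^{+}\in\Sigma$.
\end{quote}

Firstly, we find $C\in\Sigma$ and a neighbor $\beta$ with $m_{\beta}(C)>e_{\beta}\,n(C)$. Choose $C\in\Sigma$ for which the total depth $\sum_{\mu}|\mu|\,\mbox{rank}\,\cO_{C,\mu}$ is minimal, and put $n=n(C)$. If $n=0$, any $\beta$ will do. If $n\geq 1$, Theorem \ref{BL} provides $\beta$ and $\mu_{0}>ne_{\beta}\beta$ with
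$$I(C)_{n}\subset I(S_{\beta}),\qquad \cO_{C,\mu_{0}}\neq 0.$$
Suppose that $m=m_{\beta}(C)\leq e_{\beta}n$. Then $\mu_{0}>m\beta$, so $\mu_{0}$ occurs in $K=\cI_{L_{\beta,m}}/\cI_{C}$, and in particular $m<d$. Apply Lemma \ref{trade} with a maximal depth $\mu\geq\mu_{0}$. As $\mu\neq m\beta$, we have $\cI_{C',m\beta}=\cI_{C,m\beta}$. By Lemma \ref{surface} (ii), some form in $I(C)_{q}$ does not vanish on $S_{\beta}$. This forces $q\geq n+1$, and $(*)$ gives $C^{+}\in\Sigma$. But the total depth of $C^{+}$ is smaller than that of $C$ by $|\mu|-m>0$, a contradiction. \\

Next, keep these $\beta$ and $n$ fixed. Among all $C\in\Sigma$ with $n(C)\leq n$, choose one for which $m=m_{\beta}(C)$ is maximal. We have just seen that $m>e_{\beta}n$. If $m<d$, apply Lemma \ref{trade} with any maximal depth. Then $q\geq\lceil m/e_{\beta}\rceil\geq n+1$. By $(*)$, we get $C^{+}\in\Sigma$ and an exact sequence
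$$0\rightarrow\cO_{L}(-n-1)\rightarrow\cO_{C^{+}}\rightarrow\cO_{C'}\rightarrow 0.$$
Since $C'\subset C$, we have $H^{1}(\cO_{C'}(n))=0$, and so $n(C^{+})\leq n$. But $m_{\beta}(C^{+})>m$, again a contradiction. Hence $m=d$ and $C=L_{\beta,d}$. This shows that $g\leq\pi_{e_{\beta}}(d)$ and $\mathcal G=\cH_{\beta}$. \\

For (ii), consider the CM curves $C_{a,b}=L_{\beta,a+1}\cup L_{\gamma,b+1}$ with $a,b\geq 0$. The two surfaces have no positive depth in common. So the structure sheaf of $C_{a,b}$ is
$$\cO_{L}\oplus\bigoplus_{j=1}^{a}\cO_{L}(-\lceil j/e_{\beta}\rceil)\oplus\bigoplus_{j=1}^{b}\cO_{L}(-\lceil j/e_{\gamma}\rceil).$$
If $a+b=d-1$, the curve has degree $d$ and genus
$$\sum_{i\geq 1}\big(\max(a-e_{\beta}i,0)+\max(b-e_{\gamma}i,0)\big)\geq\pi_{e_{\beta}+e_{\gamma}}(d)\geq g.$$
For $a+b=d-2$, Lemma \ref{connect} (ii) with $C'=C_{a,b}$ gives $[C_{a+1,b}]=[C_{a,b+1}]$. Therefore $\cH_{\beta}=[C_{d-1,0}]=[C_{0,d-1}]=\cH_{\gamma}$. Note that this argument works equally in $\cH_{d,g}(S_{\beta}\cup S_{\gamma})$. \\

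For (iii), either $\alpha$ has two neighbors, or it has three and the three surfaces are planes. So the hypothesis $g>\pi_{e_{\beta}+e_{\gamma}}(d)$ holds for every pair of distinct neighbors. By Lemma \ref{separate}, the closure of any one of the sets $D_{\beta}$ meets none of the others. As these sets cover $\cH^{U}$, they are closed and pairwise disjoint. By Horrocks' theorem, each connected component of $\cH$ meets only one of them. \\

It remains to see that $\cH_{\beta}$ meets $D_{\beta}$, and likewise for $\gamma$. By Lemma \ref{connect} (i) and Borel's theorem, $\cH_{\beta}$ contains a $B$-fixed point $Z$ with CM part $L_{\beta,d}$. Lemma \ref{surface} (i) gives
$$n(Z)=\max\big(\lceil (d-1)/e_{\beta}\rceil-1,\,0\big),$$
so $e_{\beta}\,n(Z)<d$. The restriction to $S_{\beta}\cap X_{1}$ of a form in $I(Z)_{n(Z)}$ is divisible by $\xi^{d}$. By (\ref{basis}) it has degree less than $d$ in $\xi$, so it is zero. Hence $Z\in D_{\beta}$.
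\end{proof}

\begin{remark}
An integral curve which is not contained in a plane has arithmetic genus at most $\pi_{2}(d)$ by Castelnuovo's theorem. So, outside the fourth row of the table, $\cH_{d,g}(X)$ is connected as soon as it contains such a curve. This fails for $X=OG(r-1,2r+1)$ with $r\geq 4$. Here the Schubert plane lies in a linear $\mathbb P^{3}\subset X$, and the Schubert quadric cone lies in a smooth quadric threefold $Q\subset X$. For $d\geq 4$, take a smooth curve of type $(\lfloor d/2\rfloor,\lceil d/2\rceil)$ on a smooth quadric surface, and embed the surface once in $\mathbb P^{3}$ and once in $Q$. The curve has genus $\pi_{2}(d)>\pi_{3}(d)$. Theorem \ref{main}, applied to $\mathbb P^{3}$, $Q$ and $X$, puts the two copies in different connected components of $\cH_{d,g}(X)$. As stable maps they lie in one connected moduli space, by \cite{KP}.
\end{remark}

\section{$\cH_{d,g}(X)$ need not be simply connected}
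When $\alpha$ has three neighbors and $g\leq\pi_{2}(d)$, the proof of Theorem \ref{main} (ii) joins the three kinds of plane curves in pairs. The three paths form a loop, and Lemma \ref{separate} prevents this loop from being contracted as long as $g>\pi_{3}(d)$.

\begin{corollary}
\label{loop}
Let $X$ be $OG(r-2,2r)$ with $r\geq 4$, or $E_{r}/P_{4}$ with $r=6,7,8$. If $\pi_{3}(d)<g\leq\pi_{2}(d)$, then $\cH_{d,g}(X)$ is connected and has positive first Betti number.
\end{corollary}

\begin{proof}
Connectedness is part of Theorem \ref{main}. Write $S_{i}$ and $D_{i}$ for the plane and the subset of $\cH^{U}$ attached to the neighbor $\beta_{i}$, $i=1,2,3$. Choose a $B$-fixed point $Z_{i}\in\cH_{d,g}(S_{i})$ with CM part $L_{\beta_{i},d}$. By the proof of Theorem \ref{main} (ii), $Z_{i}$ and $Z_{j}$ lie in one connected component of $\cH_{d,g}(S_{i}\cup S_{j})$. Its $U$-fixed locus $\Gamma_{ij}\subset\cH^{U}$ is connected by Horrocks' theorem. \\

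Let $\{i,j,k\}=\{1,2,3\}$. The linear form $p_{\omega-\alpha-\beta_{k}}$ vanishes on $S_{i}\cup S_{j}$ but not on $S_{k}$. Every $Z\in\cH$ has $n(Z)\geq 1$, because $g>0$. It follows that $\Gamma_{ij}\cap D_{k}=\emptyset$. \\

Choose a semialgebraic triangulation of $\cH^{U}$ in which every $D_{i}$ and every $\Gamma_{ij}$ is a union of open simplices. Label each open simplex by an index $i$ such that it lies in $D_{i}$. By Lemma \ref{separate}, applied to the three neighbors in any order, no chain of faces carries all three labels. So the labels define a simplicial map from the barycentric subdivision of $\cH^{U}$ to the boundary of a triangle with vertices $1,2,3$. This map sends $\Gamma_{ij}$ into the edge $ij$, and hence sends $Z_{i}\in\Gamma_{ij}\cap\Gamma_{ik}$ to the vertex $i$. Join $Z_{1}$ to $Z_{2}$ in $\Gamma_{12}$, then $Z_{2}$ to $Z_{3}$ in $\Gamma_{23}$, and $Z_{3}$ to $Z_{1}$ in $\Gamma_{13}$. The image of this loop goes once around the triangle. \\

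Thus the fundamental group of $\cH^{U}$ surjects onto $\mathbb Z$. By Horrocks' theorem, the fundamental group of $\cH$ has the same finite quotients. It is finitely generated and has cyclic quotients of every order, so its abelianization has positive rank.
\end{proof}

\begin{remark}
The range of genera in Corollary \ref{loop} is nonempty for every $d\geq 4$. The first example is the Hilbert scheme of curves of degree four and genus one in $OG(2,8)$.
\end{remark}

{\bf Question:} Is the fundamental group in Corollary \ref{loop} equal to $\mathbb Z$, and are the connected components of $\cH_{d,g}(X)$ simply connected in all other cases?

\end{document}
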